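\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf An Elementary Proof of the Lieb--Loss Bound on Binding
Energies in Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Loss bounded the binding energy of $N$ electrons coupled to
arbitrarily many nuclei and to the quantized radiation field. They deduced
their bound from the stability of relativistic matter. We give a direct
proof, with a smaller constant, that uses no relativistic operator and
quotes no stability theorem. It consists of four short computations: a
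completed square, an integration by parts, and one application each of the
inequalities of Jensen and Bessel. In a separate section the first two also
give the Lieb--Loss bound for the Pauli--Fierz model, with the help of one
quoted one-body eigenvalue estimate.
\end{abstract}

\section{Introduction}\label{intro}

An electron coupled to the quantized radiation field has a self-energy that
is large and not known precisely. A lower bound on the total energy of
matter therefore says little about the energy of binding. Lieb and Loss
\cite{LL} estimated the binding energy itself, uniformly in the number and
positions of the nuclei, and thereby limited the size of the mass
renormalization.

Their argument is brief because it starts from a deep fact, the stability of
relativistic matter in the form proved by Lieb, Loss and Siedentop
\cite{LLS}. That proof rests in turn on five earlier inequalities:
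Daubechies' and Conlon's bounds for the relativistic kinetic energy, the
Lieb--Oxford inequality \cite{LO}, and two results of Lieb and Yau
\cite{LY}. One of the last two is electrostatic. The other localizes the
nonlocal operator $|p|$, with an error function whose $L^4$ norm is found
numerically. The nonrelativistic bound of Lieb and Thirring \cite{LT} is no
substitute, because it grows with the number of nuclei.

Some proof of stability cannot be avoided, since the main theorem of
\cite{LL} becomes a stability theorem when the field is switched off. Our
purpose is to give a short and complete one, with adequate constants. We keep
the plan of \cite{LLS}, in which a gradient term controls the Coulomb
singularities and $\int\rho^{4/3}$ controls the rest. The main
simplification is to work with the distance $d_2(x)$ from $x$ to the
\emph{second} nearest nucleus. Electrostatics gains a multiple of
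$\int d_2^{-4}$, the uncertainty principle loses a multiple of
$\int\rho/d_2$, and the two are compared pointwise. No integral over a
Voronoi cell has to be estimated. Apart from textbook facts about Coulomb
potentials, density matrices and Fock space, Section \ref{sec2} uses only
the diamagnetic inequality.

The four lemmas of that section all have predecessors.
Lemma \ref{electro} is a variant of the electrostatic inequality of
\cite{LY}, which extends Baxter's \cite{Ba}; see \cite[Sect.~5]{BS} for a
recent account. Lemma \ref{uncertainty} is a local form of the usual
uncertainty principle for hydrogen. Lemma \ref{exchange} is the
Lieb--Oxford inequality with a weaker constant. Its derivation from the
formula of Fefferman and de la Llave \cite{FL} follows \cite{LSY} and
\cite[App.~A]{LNP}, except that convexity replaces the maximal function.
Lemma \ref{kinetic} is the Lieb--Thirring inequality, proved by Rumin's
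method \cite{Ru} with a smooth energy decomposition as in \cite{FHJN}. We
choose the heat kernel for the decomposition, so that the magnetic field
costs nothing.

We now define the model, in units with $\hbar=c=1$. The Hamiltonian is
\begin{equation}\label{ham}
H_N={\mathcal T}+\alpha V_c+H_f ,\qquad
{\mathcal T}=\frac1{2m}\sum_{j=1}^N
\bigl(-i\nabla_j+\sqrt\alpha\,A(x_j)\bigr)^2 ,
\end{equation}
acting on $\bigl(\wedge^N L^2(\R^3;\C^q)\bigr)\otimes{\mathcal F}$. Here
$m$ is the bare mass, $q$ is the number of spin states and ${\mathcal F}$
is the photon Fock space. The vector potential and the field energy are
\begin{align*}
A(x)&=\frac1{2\pi}\sum_{\lambda=1}^2\int_{|k|\le\Lambda}
\frac{\varepsilon_\lambda(k)}{\sqrt{\omega(k)}}
\bigl(a_\lambda(k)e^{ik\cdot x}+a^*_\lambda(k)e^{-ik\cdot x}\bigr)\,dk ,\\
H_f&=\sum_{\lambda=1}^2\int\omega(k)\,a^*_\lambda(k)a_\lambda(k)\,dk ,
\end{align*}
with orthonormal polarization vectors $\varepsilon_\lambda(k)\perp k$.
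Physically $\omega(k)=|k|$. We allow any even $\omega\ge0$ with $1/\omega$
integrable over $|k|\le\Lambda$. These conditions make the $A(x)$ well
defined and mutually commuting, as is required in \cite{LL} too. For $K$
nuclei with charges $Z_k\ge0$ at distinct points $R_k$,
\begin{equation}\label{coulomb}
V_c=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j,k}\frac{Z_k}{|x_j-R_k|}+U,
\qquad U=\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.
\end{equation}

The Pauli--Fierz Hamiltonian $H_N^{\rm PF}$, the subject of Section
\ref{sec3}, has $q=2$ and the kinetic energy
\[
{\mathcal T}'={\mathcal T}+\frac{\sqrt\alpha}{2m}\sum_j\sigma_j\cdot B(x_j)
=\frac1{2m}\sum_j
\bigl[\sigma_j\cdot(-i\nabla_j+\sqrt\alpha\,A(x_j))\bigr]^2 ,
\]
where $B=\operatorname{curl}A$. We do not treat the relativistic no-pair
model, for which \cite{LL} also gives an estimate.

\section{The Binding Energy (without spin coupling)}\label{sec2}

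Let $E(N)$ be the bottom of the spectrum of $H_N$, and let $E_0(N)$ be that
of ${\mathcal T}+H_f$. The binding energy is $\Delta E(N)=E_0(N)-E(N)$.
With $Z=\max_kZ_k$, put
\begin{equation}\label{kappa}
\kappa_0=Z+1.62\,q^{1/3}Z^{2/3}+0.95\,q^{1/3}.
\end{equation}

\begin{thm}[Lieb--Loss bound for $H_N$]\label{thm1}
For every $\kappa\ge\kappa_0$,
\[
\frac{\Delta E(N)}N\le
\begin{cases}
(\kappa\alpha)^2m
 &\text{if } E_0(N)\le\frac12(\kappa\alpha)^2mN\quad\text{(Case A)},\\[3pt]
\kappa\alpha\sqrt{2mE_0(N)/N}
 &\text{if } E_0(N)\ge\frac12(\kappa\alpha)^2mN\quad\text{(Case B)}.
\end{cases}
\]
\end{thm}

Theorem 2.1 of \cite{LL} is the special case
$\kappa=\frac\pi2Z+2.2159\,q^{1/3}Z^{2/3}+1.0307\,q^{1/3}$.

\begin{proof}
Let $\cA$ be a smooth classical vector potential and $\Pi=-i\nabla+\cA$.
We show below that every normalized $\psi\in\wedge^NL^2(\R^3;\C^q)$ with
$T=\sum_j\|\Pi_j\psi\|^2<\infty$ satisfies
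\begin{equation}\label{key}
(\psi,V_c\psi)\ge-\kappa_0\sqrt{NT}.
\end{equation}

As in \cite{LL}, we pass to the Schr\"odinger representation of
${\mathcal F}$, in which the commuting operators $A(x)$ are multiplication
by a Gaussian random field. Each derivative of this field has a finite
variance independent of $x$, so almost every realization is smooth. Let
$\langle\,\cdot\,\rangle$ be the expectation in a normalized state of finite
energy. We apply (\ref{key}) to each realization, with
$\cA=\sqrt\alpha A$, and average. Schwarz's inequality gives
$\langle V_c\rangle\ge-\kappa\sqrt{2mN\langle{\mathcal T}\rangle}$. Since
$H_f\ge0$,
\[
\langle H_N\rangle\ge y-b\sqrt y,\qquad\text{where }\
y=\langle{\mathcal T}+H_f\rangle\ge E_0(N),\quad b=\kappa\alpha\sqrt{2mN}.
\]
The function $y-b\sqrt y$ has minimum $-b^2/4$ and increases for
$y\ge b^2/4$. In Case A, $E_0(N)\le b^2/4$, so $\Delta E(N)\le b^2/2$.
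In Case B, $E_0(N)\ge b^2/4$, so $E(N)\ge E_0(N)-b\sqrt{E_0(N)}$. These are
the two assertions.
\end{proof}

We turn to (\ref{key}). The left side is affine in each $Z_k$, so its minimum
over $[0,Z]^K$ is attained at a vertex (an observation from \cite{DL}).
Hence we may assume that all charges equal $Z>0$ and that $K\ge1$; if no
nucleus remains, then $V_c\ge0$. By density we may also take $\psi$ smooth
and compactly supported. The same is then true of its one-particle density
$\rho$, and $\int\rho=N$.

Write $r_k(x)=|x-R_k|$, and let $d_1(x)\le d_2(x)$ be the two smallest of
the numbers $r_1(x),\dots,r_K(x)$, with $d_2=\infty$ if $K=1$. When finite,
these functions have Lipschitz constant $1$. The Coulomb energy of a charge
distribution $\mu$ is $D(\mu)=\frac12\iint|x-y|^{-1}d\mu(x)d\mu(y)$.

\begin{lm}[Electrostatics]\label{electro}
If $\nu$ is a bounded density of compact support, or a finite sum of
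uniformly charged spheres, then
\[
D(\nu)-Z\sum_k\int\frac{d\nu}{r_k}+U\ \ge\
-Z\int\frac{d\nu}{d_1}+\frac{Z^2}{8\pi}\int\frac{dx}{d_2^4}.
\]
\end{lm}

\begin{proof}
Fix $0<\epsilon<\frac12\min_{k\ne l}|R_k-R_l|$, so that $d_2>\epsilon$
everywhere. Let $\mu$ consist of $-\nu$ and a uniform charge $Z$ on each
sphere $r_k=\epsilon$. Let $\phi=\mu*|x|^{-1}$ be its potential and put
$W=Z/\max(d_1,\epsilon)$. Since $-\Delta\phi=4\pi\mu$,
\begin{equation}\label{square}
0\le\frac1{8\pi}\int|\nabla\phi-\nabla W|^2
=D(\mu)-\int W\,d\mu+\frac1{8\pi}\int|\nabla W|^2 .
\end{equation}
The three terms on the right are
\begin{align*}
D(\mu)&=\frac{KZ^2}{2\epsilon}+U+D(\nu)
 -Z\sum_k\int\frac{d\nu}{\max(r_k,\epsilon)},\\
\int W\,d\mu&=\frac{KZ^2}{\epsilon}-Z\int\frac{d\nu}{\max(d_1,\epsilon)},\\
\frac1{8\pi}\int|\nabla W|^2&\le\frac{KZ^2}{2\epsilon}
 -\frac{Z^2}{8\pi}\int\frac{dx}{d_2^4}.
\end{align*}
The first line is Newton's theorem. The third follows by integrating
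\[
Z^{-2}|\nabla W|^2+d_2^{-4}=d_1^{-4}\,1_{d_1>\epsilon}+d_2^{-4}
\le\sum_kr_k^{-4}\,1_{r_k>\epsilon}.
\]
In (\ref{square}) the multiples of $1/\epsilon$ cancel. Moreover
$\sum_k1/\max(r_k,\epsilon)-1/\max(d_1,\epsilon)=\sum_k1/r_k-1/d_1$,
because only the nearest nucleus can be within distance $\epsilon$.
\end{proof}

\begin{lm}[Uncertainty principle]\label{uncertainty}
$\displaystyle\int\frac\rho{d_1}\le\sqrt{NT}+2\int\frac\rho{d_2}$.
\end{lm}

\begin{proof}
The vector field
\begin{equation}\label{field}
F(x)=\sum_k(x-R_k)\Bigl(\frac1{r_k}-\frac1{d_2}\Bigr)_+
\end{equation}
is locally Lipschitz away from the nuclei. Only the nearest nucleus $R_k$
contributes to the sum. Hence $|F|\le1$ and, almost everywhere,
\[
\dv F=\frac2{d_1}-\frac3{d_2}+\frac{(x-R_k)\cdot\nabla d_2}{d_2^2}
\ge\frac2{d_1}-\frac4{d_2}.
\]
On the other hand,
$\nabla_1|\psi|^2=2\operatorname{Re}\,(\overline\psi\cdot i\Pi_1\psi)$, and so
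\[
\int\rho\,\dv F=-\int F\cdot\nabla\rho\le\int|\nabla\rho|
\le2N\|\Pi_1\psi\|=2\sqrt{NT}.\qedhere
\]
\end{proof}

\begin{lm}[Electron repulsion]\label{exchange}
\[
\Bigl(\psi,\sum_{i<j}\frac1{|x_i-x_j|}\,\psi\Bigr)\ge
D(\rho)-\Bigl(\frac{8\pi}3\Bigr)^{1/3}\int\rho^{4/3}.
\]
\end{lm}

\begin{proof}
Two balls of radius $r$ with centers a distance $s\le2r$ apart overlap in a
volume $\frac\pi{12}(16r^3-12r^2s+s^3)$. Integrating this against $r^{-5}dr$
gives the formula of \cite{FL},
\[
\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int dz\
1_{|x-z|<r}\,1_{|y-z|<r}.
\]
Let $n$ be the number of electrons in the ball of center $z$ and radius $r$,
and let $t=t(z,r)$ be its expectation, the integral of $\rho$ over that
ball. The expectation of $n(n-1)$ is at least $0$ and at least $t^2-t$.
The repulsion therefore falls short of $D(\rho)$ by at most
\begin{equation}\label{deficit}
\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\int dz\,\min(t,t^2).
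\end{equation}
Now $\min(t,t^2)\le h(t)$, where $h$ is the convex function equal to
$\frac43t^2$ for $t\le\frac12$ and to $\frac43(t-\frac14)$ for
$t\ge\frac12$. Since $t(z,r)$ is the average of $\frac{4\pi}3r^3\rho$ over
the ball, Jensen's inequality gives
$\int h(t(z,r))\,dz\le\int h(\frac{4\pi}3r^3\rho(x))\,dx$. Doing the $r$
integral first, we bound (\ref{deficit}) by
\[
\frac1{6\pi}\Bigl(\frac{4\pi}3\Bigr)^{4/3}
\int_0^\infty h(s)s^{-7/3}ds\ \int\rho^{4/3}.
\]
The $s$ integral equals $9\cdot2^{-2/3}$, which gives the stated constant.
\end{proof}

\begin{lm}[Kinetic energy]\label{kinetic}
$\displaystyle T\ge\frac{36\pi}{35\ln2}\,q^{-2/3}\int\rho^{5/3}$.
\end{lm}

\begin{proof}
By antisymmetry, the spin-summed one-particle density matrix of $\psi$ is at
most $q$. Diagonalizing it, we get orthogonal $u_n\in L^2(\R^3)$ with
$\|u_n\|^2\le q$, $\rho=\sum|u_n|^2$ and $T=\sum\|\Pi u_n\|^2$. The
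diamagnetic inequality \cite{Si} states that
$|e^{-t\Pi^2}(x,y)|\le(4\pi t)^{-3/2}e^{-|x-y|^2/4t}$. By Bessel's
inequality, then,
\[
\sum_n\bigl|(e^{-\Pi^2/s}u_n)(x)\bigr|^2
\le q\int\bigl|e^{-\Pi^2/s}(x,y)\bigr|^2dy\le q\,(s/8\pi)^{3/2}.
\]
For $\lambda\ge0$ we have
$\int_0^\infty(1-e^{-\lambda/s})^2ds=2\lambda\ln2$. The spectral theorem and
the triangle inequality in $\ell^2$ now yield
\begin{align*}
(2\ln2)\,T&=\int dx\int_0^\infty ds\,
 \sum_n\bigl|u_n(x)-(e^{-\Pi^2/s}u_n)(x)\bigr|^2\\
&\ge\int dx\int_0^\infty ds\,
 \Bigl(\sqrt{\rho(x)}-\sqrt q\,(s/8\pi)^{3/4}\Bigr)_+^2
=8\pi\cdot\frac9{35}\,q^{-2/3}\int\rho^{5/3},
\end{align*}
where we used $\int_0^1(1-s^{3/4})^2ds=9/35$.
\end{proof}

\begin{proof}[Proof of (\ref{key})]
Apply Lemma \ref{exchange}, then Lemma \ref{electro} with $\nu=\rho$, and
then Lemma \ref{uncertainty}:
\[
(\psi,V_c\psi)\ge-Z\sqrt{NT}
+\int\Bigl(\frac{Z^2}{8\pi d_2^4}-\frac{2Z\rho}{d_2}\Bigr)
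-\Bigl(\frac{8\pi}3\Bigr)^{1/3}\int\rho^{4/3}.
\]
Whatever the value of $d_2$, the middle integrand is at least
$-\frac32(4\pi)^{1/3}Z^{2/3}\rho^{4/3}$. Thus
\[
(\psi,V_c\psi)\ge-Z\sqrt{NT}-(3.488\,Z^{2/3}+2.032)\int\rho^{4/3}.
\]
By Schwarz's inequality and Lemma \ref{kinetic}, whose constant exceeds
$2.158^2$,
\[
\int\rho^{4/3}\le\Bigl(N\int\rho^{5/3}\Bigr)^{1/2}
\le\frac{q^{1/3}}{2.158}\sqrt{NT}.
\]
Since $3.488/2.158<1.62$ and $2.032/2.158<0.95$, this proves (\ref{key}),
and with it Theorem \ref{thm1}.
\end{proof}

The coefficient of $Z$ in (\ref{key}) is optimal: for $N=K=1$ and $\cA=0$, a
hydrogenic ground state has $(\psi,V_c\psi)=-Z\sqrt T$.

The smaller constant carries over to the mass renormalization. For $q=2$
and $Z\ge1$ we may take $\kappa=4.24\,Z$, and the corresponding Case A gives
$\Delta E(N)/N\le18\,Z^2\alpha^2m$. If, following \cite{LL}, the left side
is equated with $\frac12Z^2\alpha^2m_{\rm phys}$, then
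$m\ge m_{\rm phys}/36$. The denominator in \cite{LL} is $64.4$.

\section{The Binding Energy (with spin coupling)}\label{sec3}

This section is not needed for Theorem \ref{thm1}. It shows that Lemma
\ref{electro} and the vector field (\ref{field}) also remove relativistic
stability from the proof of the second theorem of \cite{LL}. The energies
$E(N)$, $E_0(N)$ and $\Delta E(N)$ now refer to $H_N^{\rm PF}$. We assume
$\omega(k)\ge|k|$; the estimates of \cite{LL2}, on which the original proof
depends, are for $\omega(k)=|k|$. Define
\begin{gather*}
\Omega=\max\{Z,20.6\},\qquad \xi=2.322,\qquad
\Gamma=1.63\,(\alpha K/N)^{1/4}\Lambda,\\
\theta=2\pi\Omega\xi\alpha^2,\qquad
e_*=2(1-\theta)^{-2}(\pi\Omega\alpha)^2m .
\end{gather*}

\begin{thm}[Lieb--Loss bound for $H_N^{\rm PF}$]\label{thm2}
If $\theta<1$, then
\[
\frac{\Delta E(N)}N\le2\pi\Omega\alpha\Gamma+
\begin{cases}
(2-\theta)e_* &\text{if } E_0(N)\le e_*N,\\[3pt]
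\theta E_0(N)/N+2\pi\Omega\alpha\sqrt{2mE_0(N)/N}
 &\text{if } E_0(N)\ge e_*N.
\end{cases}
\]
\end{thm}

This is Theorem 3.1 of \cite{LL} with $1.63$ in place of $9.65$ in $\Gamma$.
We quote one result, a magnetic Lieb--Thirring inequality of Hundertmark,
Laptev and Weidl \cite[Theorem 4.2]{HLW}. If $\cA\in L^2_{\rm loc}$ and
$M(x)\ge0$ is a square integrable matrix-valued function on $\R^3$, then
\begin{equation}\label{hlw}
\Tr(\Pi^2-M)_-^{1/2}\le\frac1{8\pi}\int\tr M(x)^2\,dx .
\end{equation}
The smearing of the electrons below is taken from \cite{LY}, the comparison
of squares from \cite{LSS}, and the localization of the field energy from
\cite{BFG,LL2}.

\begin{proof}
We claim that
\begin{equation}\label{key2}
\frac{\langle V_c\rangle}{2\pi\Omega}\ge
-\sqrt{2mN\langle{\mathcal T}'\rangle}-\xi\alpha\langle H_f\rangle-\Gamma N .
\end{equation}
Granting this, and with $y=\langle{\mathcal T}'+H_f\rangle\ge E_0(N)$,
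\[
\langle H_N^{\rm PF}\rangle+2\pi\Omega\alpha\Gamma N
\ge(1-\theta)y-2\pi\Omega\alpha\sqrt{2mNy}.
\]
The right side has minimum $-(1-\theta)e_*N$ and increases for $y\ge e_*N$,
so the theorem follows as before. To prove (\ref{key2}) we may again assume
that all nuclei have charge $\Omega$, since deleting nuclei only lowers
$\Gamma$.

\smallskip
\emph{Reduction to one body.} Spread electron $j$ uniformly over the sphere
of radius $d_1(x_j)/7$ about $x_j$. By Newton's theorem the attraction to
the nuclei is unchanged and the mutual repulsion does not increase. The
sphere has self-energy $7/(2d_1(x_j))$, and $d_1\ge\frac67d_1(x_j)$ on it.
Lemma \ref{electro} gives
\[
V_c\ge-\Bigl(\frac{7\Omega}6+\frac72\Bigr)\sum_j\frac1{d_1(x_j)}
+\frac{\Omega^2}{8\pi}\int d_2^{-4}.
\]
Because $\Omega\ge20.6$, it follows that
\begin{equation}\label{onebody}
\frac{V_c}{2\pi\Omega}\ge-\sum_jw(x_j)+\frac18\int d_2^{-4},
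\qquad w=\frac{\sqrt3}{8d_1}.
\end{equation}

\smallskip
\emph{The one-body estimate.} Fix a smooth realization of the field and put
$\cA=\sqrt\alpha A$. With $F$ as in (\ref{field}), the field $G=F/(2d_1)$
satisfies
\[
\dv G-|G|^2\ge\frac1{4d_1^2}-\frac1{2d_1d_2}-\frac3{4d_2^2}
\ge\frac3{16d_1^2}-\frac7{4d_2^2}.
\]
Expanding $\|(i\Pi+G)u\|^2\ge0$ shows that $\Pi^2\ge\dv G-|G|^2$. Hence
$w^2\le\frac14\Pi^2+v$, where $v=\frac7{16}d_2^{-2}$.

For $L>0$ let $O=\{x:d_1(x)<L\}$, and set
\[
M=\sqrt\alpha\,1_O\,(\sigma\cdot B)_-+v,\qquad
Y=\bigl(\tfrac34\Pi^2-M\bigr)_- .
\]
The matrix $M$ has eigenvalues $\sqrt\alpha\,1_O|B|+v$ and $v$, so
$\tr M^2\le\frac32\alpha1_OB^2+4v^2$. By (\ref{hlw}),
\begin{equation}\label{trace}
\Tr Y^{1/2}\le\frac{(4/3)^{3/2}}{8\pi}\int\tr M^2
\le\frac{\xi\alpha}{8\pi}\int_OB^2+\frac18\int d_2^{-4}.
\end{equation}

Let $u\in H^1(\R^3;\C^2)$ vanish outside $O$. Since
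$(\sigma\cdot\Pi)^2=\Pi^2+\sqrt\alpha\,\sigma\cdot B$, the bound on $w^2$
implies
\[
\|wu\|^2\le\|\sigma\cdot\Pi u\|^2+\|Y^{1/2}u\|^2 .
\]
The map $(\sigma\cdot\Pi u,Y^{1/2}u)\mapsto wu$ therefore extends to a
contraction (Douglas' argument \cite{Do}). In other words,
$wu=C_1\,\sigma\cdot\Pi u+C_2Y^{1/2}u$ for all such $u$, with fixed operators
$C_1,C_2$ of norm at most $1$.

Now take a normalized antisymmetric $\psi$ with
$T'=\sum_j\|\sigma_j\cdot\Pi_j\psi\|^2<\infty$. Write its one-particle
density matrix, spin included, as
$\gamma=\sum\lambda_n|u_n\rangle\langle u_n|$, with $u_n$ orthonormal and
$0<\lambda_n\le1$. Let $\chi=(1-d_1/L)_+$. The $u_n$ are locally in $H^1$,
so we may take $u=\chi u_n$ above. As $|\nabla\chi|\le1/L$ and
$0\le\chi\gamma\chi\le1$,
\begin{align*}
\int\chi^2w\rho&\le\sum_n\lambda_n\|\sigma\cdot\Pi\,\chi u_n\|
+\bigl|\Tr\bigl(\chi\gamma\chi\,C_2Y^{1/2}\bigr)\bigr|\\
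&\le\sqrt{NT'}+\frac NL+\Tr Y^{1/2}.
\end{align*}
Also $(1-\chi^2)w\le1/(2L)$. With (\ref{onebody}) and (\ref{trace}) we obtain
\begin{equation}\label{classical}
\frac{(\psi,V_c\psi)}{2\pi\Omega}\ge
-\sqrt{NT'}-\frac{3N}{2L}-\frac{\xi\alpha}{8\pi}\int_OB^2 .
\end{equation}

\smallskip
\emph{The field energy.} Split $B(x)=b(x)+b(x)^*$ into its annihilation and
creation parts. Since $\omega(k)\ge|k|$, Plancherel's theorem gives
$\int b^*\!\cdot b\,dx\le2\pi H_f$, and the commutation relations give
$b\cdot b^*-b^*\!\cdot b\le\Lambda^4/(2\pi)$. Consequently
$B^2\le2b^*\!\cdot b+2b\cdot b^*\le4b^*\!\cdot b+\Lambda^4/\pi$. As $O$ has
volume at most $\frac{4\pi}3KL^3$,
\[
\frac1{8\pi}\int_OB^2\le H_f+\frac{K\Lambda^4L^3}{6\pi}.
\]
Average (\ref{classical}) over the realizations, insert this bound, and
choose $L=(N/\alpha K)^{1/4}/\Lambda$. Since $\frac32+\frac\xi{6\pi}<1.63$,
the result is (\ref{key2}).
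\end{proof}

\end{document}
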